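\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\bg}{\mbox{\rm BG-rank}}

\begin{document}

\title{The BG-rank, the $5$-core crank and two involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p_j(n)$ count the partitions of $n$ whose BG-rank is $j$. Berkovich and
Garvan explained the congruence
\[
p_j(5n+4)\equiv 0\pmod 5,\qquad j\in\Z,
\]
by proving that the $5$-core crank is equidistributed mod $5$ on these
partitions. We give a short, self-contained, bijective proof of their theorem.
It uses two involutions which preserve the norm and the BG-rank. One is
conjugation, and it sends the crank $c$ to $3-c$ mod $5$. The other translates
the runners of the $5$-abacus by even distances, and it sends $c$ to $4-c$.
Their composite adds $1$ to the crank.
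\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We write a partition as $\pi=(\lambda_1,\lambda_2,\ldots)$, where
$\lambda_1\ge\lambda_2\ge\cdots$ are nonnegative integers whose sum $|\pi|$, the
norm, is finite. The cell in row $u$ and column $v$ of the Young diagram has
content $v-u$. Transposing the diagram negates all contents and produces the
conjugate partition $\pi'$. For $i$ mod $5$, let $r_i$ count the cells of $\pi$
with content $\equiv i\pmod 5$.

Two statistics will concern us. The first, due to Berkovich and Garvan
\cite{BG06}, is
\begin{equation}\label{eq:bg}
\bg(\pi):=\sum_{\lambda_u\text{ odd}}(-1)^{u+1}=\sum_{(u,v)\in\pi}(-1)^{v-u}.
\end{equation}
The two sums agree because the signs alternate along each row. The second is
\begin{equation}\label{eq:c}
c(\pi):=1+2(r_0-r_4)+(r_1-r_3).
\end{equation}
Its residue mod $5$ is the $5$-core crank of Garvan, Kim and Stanton \cite{GKS},
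in the normalization of \cite[(4.1)]{BG08}.

Let $p_j(n)$ count the partitions of $n$ with BG-rank $j$, and let $p_j(m,n)$
count those which also satisfy $c(\pi)\equiv m\pmod5$. Ramanujan's congruence
mod $5$ was refined in \cite{BG06} to
\begin{equation}\label{eq:cong}
p_j(5n+4)\equiv0\pmod 5.
\end{equation}
Chen, Ji and Wilf \cite{CJW} derived \eqref{eq:cong} from congruences for pairs
of partitions. The main theorem of Berkovich and Garvan's later paper
\cite[Theorem 4.1]{BG08} is the stronger statement
\begin{equation}\label{eq:main}
p_j(m,5n+4)=\frac{p_j(5n+4)}5,\qquad n\ge0,\quad j\in\Z,\quad 0\le m\le4.
\end{equation}
Summing it over $j$ recovers the result of \cite{GKS}.

The proof of \eqref{eq:main} in \cite{BG08} begins with the Littlewood
decomposition into a $5$-core and a $5$-quotient. It establishes one formula for
the BG-rank of the core and another for the signed contributions of the
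quotient. It then passes to the $\alpha$-coordinates of \cite{GKS}, shifts them
cyclically, and permutes the quotient so that the signs match. Recently Xiong
\cite[Section 2]{X}, on the way to a positivity theorem which strengthens
\eqref{eq:main}, obtained the two formulas more quickly from beta-sets. His
argument still rests on these formulas and on the $\alpha$-coordinates.

Here we prove \eqref{eq:main} without the two formulas, the
$\alpha$-coordinates or the matching of signs. Conjugation already acts on the
five crank values as a reflection, so it is enough to find a second reflection.
We obtain one by applying a permutation of $\Z$ to the numbers $\lambda_u-u$.
This permutation preserves parity and commutes with $b\mapsto-b$, and these two
properties alone give the invariance of the BG-rank.

The abacus that we use is due to James \cite[Section 2.7]{JK}. The idea of
translating its runners by multiples of $t$ in order to preserve the $t$-core
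comes from Fayers' level $t$ action \cite[Lemma 3.1]{F}; for us $t=2$. The
underlying dihedral symmetry of $5$-cores goes back to \cite{GKS}. Our
contribution is the explicit involution of Section \ref{sec:inv} and the proof
built on it. No result of these papers is assumed.

Section \ref{sec:abacus} derives the standard abacus facts that we need.
Section \ref{sec:inv} constructs the involution, and Section \ref{sec:proof}
deduces \eqref{eq:main}. Section \ref{sec:outlook} relates the involution to the
$\alpha$-coordinates.

\section{The abacus}\label{sec:abacus}

The material of this section is classical; compare \cite{JK}, \cite{GKS} and
\cite{F}. A \emph{bead set} is a set $B\subset\Z$ which differs from the set of
negative integers in finitely many elements. Its elements are called beads. For
a function $f$ on $\Z$ put
\[
S_B(f):=\sum_{b\ge0,\ b\in B}f(b)-\sum_{b<0,\ b\notin B}f(b).
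\]
For large $u$, the $u$-th largest bead is $S_B(1)-u$. Hence
\[
\pi\longmapsto B(\pi):=\{\lambda_u-u:\ u\ge1\}
\]
is a bijection from partitions to bead sets with $S_B(1)=0$.

For $0\le i\le4$ the class $i+5\Z$ is called \emph{runner} $i$. Let $\chi_i$ be
its indicator function, and set
\[
n_i:=S_B(\chi_i),\qquad x_i:=5n_i+i.
\]
Thus $B$ comes from a partition if and only if $\sum n_i=0$, that is,
$\sum x_i=10$. To \emph{pack} $B$, slide the beads along their runners towards
$-\infty$ until no gap lies below a bead on any runner. Let $w$ be the total
distance that they travel. Sliding does not change $n_i$, so the packed runner
$i$ has its beads at
\begin{equation}\label{eq:packed}
x_i-5,\quad x_i-10,\quad x_i-15,\quad\ldots.
\end{equation}

Now let $B=B(\pi)$. Telescoping along the rows gives
\[
S_B(f)=\sum_{u\ge1}\bigl(f(\lambda_u-u)-f(-u)\bigr)
=\sum_{(u,v)\in\pi}\bigl(f(v-u)-f(v-u-1)\bigr).
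\]
We make three choices of $f$. The choice $f=\chi_i$ gives $n_i=r_i-r_{i+1}$.
Therefore $c(\pi)=1+n_1+n_2-2n_4$, or
\begin{equation}\label{eq:cx}
5c(\pi)=x_1+x_2-2x_4+10.
\end{equation}
The choice $f(b)=(-1)^b$, with the terms for $b$ and $-b$ taken together, gives
\begin{equation}\label{eq:pairs}
2\,\bg(\pi)=\#(B\cap\{0\})+\sum_{b>0}(-1)^b\bigl(\#(B\cap\{b,-b\})-1\bigr).
\end{equation}
Only finitely many terms here are nonzero. The choice $f(b)=b$ gives
$S_B(f)=|\pi|$. To this sum the packed runner $i$ contributes
$in_i+\frac52n_i(n_i-1)$, whatever the sign of $n_i$, and undoing the packing
adds $w$. Since $\sum n_i=0$ and $5\mid w$, we obtain
\begin{align}
|\pi|&=w-3+\frac1{10}\sum_{i=0}^4x_i^2,\label{eq:norm}\\
|\pi|&\equiv n_1+2n_2-2n_3-n_4\pmod5.\label{eq:norm5}
\end{align}

\section{An involution and the BG-rank}\label{sec:inv}

In this section we construct a map $\pi\mapsto\pi^*$ on the partitions with
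$|\pi|\equiv4\pmod5$ such that
\begin{align}
|\pi^*|&=|\pi|,\label{eq:A}\\
(\pi^*)^*&=\pi,\label{eq:B}\\
c(\pi^*)&=4-c(\pi),\label{eq:C}\\
\bg(\pi^*)&=\bg(\pi).\label{eq:D}
\end{align}
Let $B=B(\pi)$, and define $k$ and $l$ by
\begin{equation}\label{eq:kl}
x_1-x_4=k-2l,\qquad x_2-x_3=2k+l.
\end{equation}
The squares of these two differences add up to $5(k^2+l^2)$, and our plan is to
interchange $k$ and $l$. Solving \eqref{eq:kl} and using \eqref{eq:norm5}, we
find that $k$ and $l$ are integers, with
\[
k=n_1+2n_2-2n_3-n_4-1\equiv3,\qquad l=x_2-x_3-2k\equiv3\pmod5.
\]
For $b$ on runner $i$ put $\sigma(b):=b+d_i$, where
\begin{equation}\label{eq:d}
(d_0,d_1,d_2,d_3,d_4):=(0,\,2l,\,-2k,\,2k,\,-2l)\equiv(0,1,-1,1,-1)\pmod5.
\end{equation}
Then $\sigma$ is a permutation of $\Z$ which interchanges runners $1$ and $2$,
and also runners $3$ and $4$. It moves integers a bounded distance, so
$\sigma(B)$ is a bead set. Translating a runner commutes with packing it. Hence
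$\sigma(B)$ has the same $w$ as $B$, and by \eqref{eq:packed} its $x$-vector is
\begin{equation}\label{eq:xstar}
(x_0^*,x_1^*,x_2^*,x_3^*,x_4^*)=(x_0,\ x_2-2k,\ x_1+2l,\ x_4-2l,\ x_3+2k).
\end{equation}
These numbers still add up to $10$. We may therefore define a partition $\pi^*$
by
\[
B(\pi^*):=\sigma(B).
\]

Property \eqref{eq:A} follows from \eqref{eq:norm}, because by \eqref{eq:kl}
\[
\sum_{i=0}^4\bigl((x_i^*)^2-x_i^2\bigr)
=4l(x_1-x_4+2l)-4k(x_2-x_3-2k)=4lk-4kl=0.
\]

Next, \eqref{eq:kl} and \eqref{eq:xstar} give
\[
x_1^*-x_4^*=l-2k,\qquad x_2^*-x_3^*=2l+k.
\]
So $k$ and $l$ have indeed been interchanged, and the shifts \eqref{eq:d} for
$\pi^*$ are $(0,2k,-2l,2l,-2k)$. These are the shifts of $\sigma^{-1}$, which
proves \eqref{eq:B}.

For \eqref{eq:C} we apply \eqref{eq:cx} to both partitions:
\[
5c(\pi)+5c(\pi^*)=2(x_1-x_4)+2(x_2-x_3)+2l-6k+20=20.
\]

Finally, \eqref{eq:d} shows that
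\[
\sigma(-b)=-\sigma(b),\qquad \sigma(b)\equiv b\pmod2.
\]
Thus $\sigma$ fixes $0$ and permutes the pairs $\{b,-b\}$, keeping their parity.
Replacing $B$ by $\sigma(B)$ merely rearranges the terms of \eqref{eq:pairs},
and \eqref{eq:D} follows.

As an example, take $\pi=(7,2)$. Then $B=\{6,0,-3,-4,-5,\ldots\}$, the
$x$-vector is $(5,6,2,-2,-1)$, and $(k,l)=(3,-2)$. The beads move as shown
below.
\[
\begin{array}{c|l|r|l}
i&\text{beads on runner }i&d_i&\text{their images}\\ \hline
0&0,-5,-10,\ldots&0&0,-5,-10,\ldots\\
1&6,-4,-9,\ldots&-4&2,-8,-13,\ldots\\
2&-3,-8,-13,\ldots&-6&-9,-14,-19,\ldots\\
3&-7,-12,-17,\ldots&6&-1,-6,-11,\ldots\\
4&-6,-11,-16,\ldots&4&-2,-7,-12,\ldots
\end{array}
\]
Hence $\sigma(B)=\{2,0,-1,-2,-5,-6,\ldots\}$ and $\pi^*=(3,2,2,2)$. Both
partitions have norm $9$ and BG-rank $1$, while $c(\pi)=4$ and $c(\pi^*)=0$.

\section{Combinatorial proof of $p_j(m,5n+4)=\frac15p_j(5n+4)$}\label{sec:proof}

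Let $|\pi|=5n+4$. Conjugation negates contents. It therefore preserves the
BG-rank, by \eqref{eq:bg}, and it interchanges $r_i$ and $r_{-i}$. From
\eqref{eq:c} we get
\begin{equation}\label{eq:conj}
c(\pi)+c(\pi')=2+4r_0-r_1-r_2-r_3-r_4=2+5r_0-|\pi|\equiv3\pmod5.
\end{equation}
By \eqref{eq:A}, \eqref{eq:B} and \eqref{eq:D}, the map
\[
T(\pi):=(\pi')^*
\]
is a composite of two involutions on the set of partitions of $5n+4$ with
BG-rank $j$. So it is a permutation of this set. By \eqref{eq:C} and
\eqref{eq:conj},
\[
c(T(\pi))=4-c(\pi')\equiv c(\pi)+1\pmod5.
\]
Consequently $T$ maps each crank class bijectively onto the next one. This
proves the theorem of Berkovich and Garvan.

\begin{theorem}\label{thm:main}
Let $n\ge0$ and $j\in\Z$. Among the partitions of $5n+4$ with BG-rank $j$, the
$5$-core crank takes each of the five values mod $5$ equally often.
\end{theorem}

In particular, as $\pi$ runs over the class of crank $0$, the quintuples
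\[
\pi,\quad T(\pi),\quad T^2(\pi),\quad T^3(\pi),\quad T^4(\pi)
\]
list every partition counted by $p_j(5n+4)$ exactly once. This gives
\eqref{eq:cong} combinatorially.

\section{Outlook}\label{sec:outlook}

The following remarks are not needed for the proof. In the coordinates
$\alpha_0,\ldots,\alpha_4$ of \cite[(4.9)--(4.14)]{BG08} one has
\[
k=5(\alpha_2+\alpha_4)-2,\qquad l=5(\alpha_0+\alpha_2)-2,
\]
and \eqref{eq:xstar} becomes the reversal $\alpha_i\mapsto\alpha_{4-i}$. The
earlier proofs use the cyclic shift of these coordinates. The advantage of the
reversal is that it lifts to a permutation of $\Z$ which commutes with
$b\mapsto-b$, so the BG-rank never has to be evaluated on the core or on the
quotient.

The $5$-cores are the partitions with $w=0$, and both involutions send $5$-cores
to $5$-cores. Hence our proof, like that of \cite{BG08}, also gives
Theorem \ref{thm:main} for $5$-cores alone.

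For suitable $j$, the numbers $p_j(5n+s)$ with $0\le s\le3$ are divisible by $5$
as well \cite{BG06}. Our construction does not cover these cases, since the
congruence in \eqref{eq:d} depends on $|\pi|\equiv4\pmod5$. It would be
interesting to know whether they, too, can be explained by translating runners.

\end{document}
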